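\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem*{conventions}{Conventions}

\newcommand{\kk}{\Bbbk}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{Linear Syzygies of Join--Meet Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Hibi and Seyed Fakhari that the join--meet ideal of a nonmodular lattice is never linearly related: the face lattice of an $n$-gon is a counterexample for every $n\ge5$. We determine exactly which minimal nondistributive lattices have linearly related ideals. The classification identifies the smallest counterexample and proves the conjecture for semimodular, semidistributive and planar lattices. Using it, we also show that a lattice whose ideal has linear first and second syzygies must be distributive.
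\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In his work on algebras with straightening laws, Hibi \cite{Hib87} attached to a finite lattice $L$ the \emph{join--meet ideal}
\[
I_L:=\langle f_{ab}: a,b\in L\text{ incomparable}\rangle\subset S:=\kk[x_a:a\in L],
\qquad f_{ab}:=x_ax_b-x_{a\wedge b}x_{a\vee b},
\]
and proved that it is prime exactly when $L$ is distributive. In that case $S/I_L$ is a normal toric ring with a standard monomial basis. Later work suggested that distributivity is also visible in the first step of the free resolution. An ideal generated by quadrics is \emph{linearly related} if its syzygy module is generated by linear syzygies. Dinu--Ene--Hibi \cite[Theorem~2.2]{DEH21} showed that $I_L$ is not linearly related when $L$ is modular but not distributive. Hibi and Seyed Fakhari \cite[Conjecture~2.4]{HS26} conjectured the same for every nonmodular lattice. They verified this for lattices with at most six elements and for one infinite family.

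In this paper we show that the conjecture is false, and we find what is true in its place. Our results hold over every field $\kk$:
\begin{itemize}
\item We construct infinitely many counterexamples.
\item We classify the counterexamples that are minimal with respect to taking intervals. This proves the conjecture for several standard classes of lattices.
\item We prove that the conjecture holds for all lattices once second syzygies are included.
\end{itemize}

\subsection{Face lattices of polygons}
Let $P_n$ be the face lattice of an $n$-gon. It has $2n+2$ elements and is nonmodular for $n\ge4$.

\begin{thmA}[Theorem~\ref{thm:linear} $+$ Theorem~\ref{thm:classification}]
For $n\ge4$, the join--meet ideal of $P_n$ is linearly related if and only if $n\ge5$.
\end{thmA}

\begin{example}
The ideal of $P_5$ is generated by $35$ quadrics in $12$ variables. Its syzygy module is minimally generated by $149$ linear syzygies; see Example~\ref{ex:pentagon}.
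\end{example}

\subsection{Critical lattices}
Call $L$ \emph{critical} if it is not distributive but all of its proper intervals are. Every nondistributive lattice has a critical interval, and linear relatedness passes to intervals. Call $L$ \emph{crowned} if its proper part $L\setminus\{\zero,\one\}$ is the disjoint union of at most one chain and of the proper parts of one or more lattices $P_n$ with $n\ge4$, where $n$ may vary.

\begin{thmB}[Theorem~\ref{thm:classification} $+$ Corollary~\ref{cor:classes}]
The ideal of a critical lattice $L$ is linearly related if and only if $L$ is crowned and $L\not\cong P_4$. Consequently:
\begin{enumerate}
\item there is a unique smallest counterexample to the conjecture, and it has $11$ elements;
\item the conjecture holds for lattices that are upper or lower semimodular, join- or meet-semidistributive, or planar.
\end{enumerate}
\end{thmB}

\subsection{Second syzygies}
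By Theorem A, the number of linear steps in our last statement cannot be lowered.

\begin{thmC}[Theorem~\ref{thm:second}]
If $L$ is not distributive, then
\[
\Tor^S_2(S/I_L,\kk)_4\ne0\qquad\text{or}\qquad \Tor^S_3(S/I_L,\kk)_5\ne0.
\]
In particular, if the first and second syzygies of $I_L$ are linear, then $L$ is distributive.
\end{thmC}

The standard monomials of a crowned lattice are linearly dependent modulo $I_L$. In Section~\ref{sec:standard} we recover a standard monomial basis by adding the single quadric $x_{\zero}x_{\one}$ to the ideal. This leaves a short list of possible nonlinear syzygies, which we eliminate in Section~\ref{sec:linear}. Sections~\ref{sec:classification} and~\ref{sec:second} contain the obstructions. The Appendix describes all critical lattices.

\section{Join--meet ideals and crowned lattices}

\begin{conventions}
All lattices are finite. We write $\Lb:=L\setminus\{\zero,\one\}$, and a \textbf{component} of $\Lb$ is a connected component of its comparability graph. For $a,b\in\Lb$, we write $a\perp b$ if $a$ and $b$ are complements, that is, $a\wedge b=\zero$ and $a\vee b=\one$. Set
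\[
A:=S/I_L,\qquad z:=x_{\zero}x_{\one},\qquad B:=A/zA,
\]
and let $\varepsilon:A\to\kk$ be the homomorphism sending every variable to $1$.
\end{conventions}

\subsection{Koszul homology}
Let $V$ be a vector space with basis $\{e_a:a\in L\}$. For a graded $S$-module $M$, the Koszul complex $\bigwedge^\bullet V\otimes M$ has differential
\[
\partial(e_{a_1}\wedge\dots\wedge e_{a_p}\otimes m)=\sum_{j=1}^p(-1)^{j-1}e_{a_1}\wedge\dots\wedge\widehat{e_{a_j}}\wedge\dots\wedge e_{a_p}\otimes x_{a_j}m.
\]
Its homology at $\bigwedge^pV\otimes M_{d-p}$ is $H_p(M)_d=\Tor_p^S(M,\kk)_d$.

We use the following standard facts about an ideal $I$ generated by linearly independent quadrics. The space $H_2(S/I)$ is the space of minimal generators of the syzygy module. Hence $I$ is linearly related if and only if $H_2(S/I)_d=0$ for all $d\ge4$. A quadric $\sum_ax_a\ell_a\in I$ defines the class of $\sum_ae_a\otimes\ell_a$ in $H_1(S/I)$. The Koszul relation between two quadrics of $I$ corresponds, up to sign, to the product of their classes.

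\subsection{Intervals}
A \textbf{standard monomial} is a product $x_{a_1}\cdots x_{a_d}$ with $a_1\le\dots\le a_d$.

\begin{theorem}[\cite{Hib87}]\label{thm:hibi}
If $L$ is distributive, then $A$ is a domain and the standard monomials form a basis of $A$.
\end{theorem}

The next lemma is a case of \cite[Proposition~2.1]{DEH21}; the retraction argument goes back to \cite{OHH00}.

\begin{lemma}\label{lem:interval}
Let $K$ be an interval of $L$, and let $A_K:=\kk[x_a:a\in K]/I_K$. If $H_p(A_K)_d\ne0$, computed with the variables of $K$, then $H_p(A)_d\ne0$.
\end{lemma}

\begin{proof}
We have $a,b\in K$ if and only if $a\wedge b,a\vee b\in K$. Setting the variables outside $K$ to zero therefore either fixes or kills each $f_{ab}$. It follows that the Koszul complex of $A_K$ is a retract of that of $A$.
\end{proof}

\subsection{Crowns}
For even $N\ge6$, the \textbf{crown} of size $N$ is the poset $\{v_i:i\in\mathbb Z/N\}$ whose only relations are $v_i<v_{i\pm1}$ for $i$ odd. It is the proper part of $P_{N/2}$. A \textbf{fence} is a poset whose comparability graph is a path.

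\begin{definition}
A lattice $L$ is \textbf{crowned} if each component of $\Lb$ is a chain or a crown of size at least $8$, at most one component is a chain, and at least one is a crown.
\end{definition}

\begin{notation}
Set $y_i:=\zero$ for $i$ even and $y_i:=\one$ for $i$ odd. Elements $v_i$ appearing in the same formula belong to the same crown.
\end{notation}

In a crowned lattice, elements of different components are complements. Within a crown, $v_i\perp v_j$ exactly when $i$ and $j$ have cyclic distance at least $3$. The only other incomparable pairs are $\{v_{i-1},v_{i+1}\}$. The defining relations of $A$ are thus
\begin{equation}\label{eqn:relations}
x_ax_b=z\quad\text{for }a\perp b,\qquad\qquad x_{v_{i-1}}x_{v_{i+1}}=x_{v_i}x_{y_i}.
\end{equation}
Every proper interval is a chain or a Boolean lattice of rank $2$, while $\{\zero,v_1,v_2,v_5,\one\}$ is a nonmodular sublattice. So crowned lattices are critical and nonmodular.

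\section{Standard monomials for critical lattices}\label{sec:standard}

In this section we find a basis of $B$ and use it to bound the nonlinear syzygies of $A$. Fix a degree reverse lexicographic order in which $x_a<x_b$ whenever $a<b$. The leading monomial of $f_{ab}$ is then $x_ax_b$.

We sort the standard monomials by the smallest interval that carries them. The analogous device for positroid varieties appears in \cite[Section~4.2]{AGH23}.

\begin{prop}\label{prop:basis}
Let $L$ be critical. The standard monomials not divisible by $z$ form a basis of $B$. Equivalently, $z$ and the $f_{ab}$ form a Gr\"obner basis of $I_L+\langle z\rangle$.
\end{prop}

\begin{proof}
These are the monomials divisible by none of the leading monomials, so they span $B$. Define the \emph{hull} of a monomial of positive degree to be the smallest interval containing the indices of its variables. For every monomial $m$, the two terms of $mf_{ab}$ have the same hull, and $mz$ has hull $L$. Hence $I_L+\langle z\rangle$ is the direct sum of its parts of fixed hull, and the part with hull $K\ne L$ lies in $I_K$.

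A standard monomial not divisible by $z$ has a proper hull. A linear dependence among such monomials in $B$ would therefore give a dependence among standard monomials modulo $I_K$, for some proper interval $K$. This contradicts Theorem~\ref{thm:hibi}.
\end{proof}

\begin{prop}\label{prop:span}
Let $L$ be crowned. Then $H_2(B)_d=0$ for $d\ge5$, and $H_2(B)_4$ is spanned by the classes of the cycles
\begin{equation}\label{eqn:cycles}
e_a\wedge e_{y_{i+1}}\otimes x_{v_i}x_{y_i},
\end{equation}
where $v_i$ is an element of a crown and $a$ is incomparable to $v_i$.
\end{prop}

\begin{proof}
The syzygies of a Gr\"obner basis are generated by lifts of any set of generating pair syzygies of its leading monomials; see \cite[Section~15.5]{Eis95}. A pair of leading monomials with a common variable gives a linear syzygy. A coprime pair lifts to a Koszul relation.

Consider coprime leading monomials $x_ax_b$ and $x_cx_d$, both different from $z$. The comparability graph of $\Lb$ has no induced $4$-cycle, so after renaming we may assume that $a$ and $c$ are incomparable. Writing $E_{ab}$ for the basis vector attached to $x_ax_b$, we have
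\[
x_cx_dE_{ab}-x_ax_bE_{cd}=x_d(x_cE_{ab}-x_bE_{ac})+x_b(x_dE_{ac}-x_aE_{cd}).
\]
This pair is therefore redundant. By Proposition~\ref{prop:basis}, the syzygies of $I_L+\langle z\rangle$ are generated by linear syzygies and the Koszul relations between $z$ and the $f_{ab}$.

At most one component is a chain, so every incomparable pair has the form $\{a,v_i\}$. By \eqref{eqn:relations}, its binomial is $x_ax_{v_i}-x_{y_{i+1}}x_u$ for some $u\in L$. Its Koszul relation with $z$ corresponds to the product
\[
(e_a\otimes x_{v_i}-e_{y_{i+1}}\otimes x_u)\cdot(e_{y_{i+1}}\otimes x_{y_i}),
\]
which equals \eqref{eqn:cycles}.
\end{proof}

For $L=P_n$, the cubic relations in the next lemma are part of the Gr\"obner basis found in \cite[Section~2]{HS26}.

\begin{lemma}\label{lem:z}
Let $L$ be crowned. Then $zx_a=zx_b$ in $A$ for all $a,b\in L$, and $H_2(A)_d=0$ for $d\ge5$.
\end{lemma}

\begin{proof}
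If $a$ and $b$ have a common complement $w$, then $zx_a=x_wx_bx_a=zx_b$. Fix a crown $C$. The elements $v_i,v_{i+1}$ have the common complement $v_{i+4}$, and $v_0$ shares the complement $v_3$ with every element of $\Lb\setminus C$. Finally,
\[
zx_{y_i}=x_{v_{i+4}}x_{v_i}x_{y_i}=x_{v_{i+4}}x_{v_{i+1}}x_{v_{i-1}}=zx_{v_{i-1}}.
\]
This proves the first assertion.

Since $\varepsilon(zx_a^k)=1$ for all $k$, it follows that $zA\cong(S/\mathfrak p)(-2)$, where $\mathfrak p$ is generated by the linear forms $x_a-x_b$. Thus $H_2(zA)$ is concentrated in degree $4$. The second assertion follows from Proposition~\ref{prop:span} and the exact sequence $H_2(zA)\to H_2(A)\to H_2(B)$.
\end{proof}

\section{Linear syzygies for crowned lattices}\label{sec:linear}

This section is devoted to the following statement.

\begin{theorem}\label{thm:linear}
If $L$ is crowned and $L\not\cong P_4$, then $I_L$ is linearly related.
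\end{theorem}

\begin{example}\label{ex:pentagon}
For $L=P_5$, there are $92$ standard monomials of degree $3$ not divisible by $z$. Proposition~\ref{prop:basis} and Lemma~\ref{lem:z} give $\dim A_3=93$, so $\dim(I_L)_3=364-93=271$. The space of linear syzygies has dimension $12\cdot35-271=149$.
\end{example}

By Lemma~\ref{lem:z}, only $H_2(A)_4$ remains to be treated. We work dually. For the rest of the section, fix $L$ as in the theorem and a linear functional
\[
\gamma:\textstyle\bigwedge^2V\otimes A_2\longrightarrow\kk
\]
that vanishes on boundaries. We must show that $\gamma$ vanishes on cycles.

\begin{notation}
Write $\gamma(a,b\mid c,w):=\gamma(e_a\wedge e_b\otimes x_cx_w)$ and $\beta(a,b):=\gamma(e_a\wedge e_b\otimes z)$. Both are alternating in $a,b$, and
\[
\gamma(a,b\mid c,w)=\beta(a,b)\quad\text{whenever }c\perp w.
\]
\end{notation}

Applying $\gamma$ to $\partial(e_a\wedge e_b\wedge e_c\otimes x_w)$ gives
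\begin{equation}\label{eqn:cocycle}
\gamma(a,b\mid c,w)=\gamma(a,c\mid b,w)+\gamma(c,b\mid a,w).
\end{equation}
We record two consequences:
\begin{align}
\beta(a,b)&=\beta(a,c)+\beta(c,b)&&\text{if $a,b,c$ have a common complement},\label{eqn:triangle}\\
\beta(a,b)-\beta(a',b)&=\beta(a,b')-\beta(a',b')&&\text{if $a,a'\perp b$ and $a,a'\perp b'$}.\label{eqn:square}
\end{align}
In \eqref{eqn:square}, both sides equal $\gamma(a,a'\mid b,b')$.

For any function $\psi:L\to\kk$, the functional $e_a\wedge e_b\otimes m\mapsto(\psi(a)-\psi(b))\varepsilon(m)$ factors through $\partial$. Subtracting it from $\gamma$ does not change the values on cycles, and replaces $\beta(a,b)$ by $\beta(a,b)-\psi(a)+\psi(b)$. We call this \textbf{adjusting} $\gamma$. Our plan is to adjust $\gamma$ until $\beta=0$, and then to apply Proposition~\ref{prop:span}.

\begin{lemma}\label{lem:proper}
We can adjust $\gamma$ so that $\beta(a,b)=0$ for all $a,b\in\Lb$.
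\end{lemma}

\begin{proof}
\noindent\textbf{Case I.} ($\Lb$ is a crown of size $N\ge10$): For integers $i\le j$, set
\[
\sigma(i,j):=\sum_{i\le k<j}\beta(v_k,v_{k+1}).
\]
We claim that $\beta(v_i,v_j)=\sigma(i,j)$ when $j-i\le N/2$. For $j-i\le4$ this follows from \eqref{eqn:triangle}, because $v_{i+7}$ is a common complement of $v_i,\dots,v_{i+4}$. For $5\le j-i\le N/2$, both $v_i$ and $v_{i+1}$ are complements of both $v_{j-1}$ and $v_j$. By \eqref{eqn:square},
\[
\beta(v_i,v_j)=\beta(v_i,v_{j-1})-\beta(v_{i+1},v_{j-1})+\beta(v_{i+1},v_j),
\]
and the claim follows by induction on $j-i$. In particular,
\[
\sigma(0,N)=\beta(v_0,v_{N/2})+\beta(v_{N/2},v_0)=0.
\]
Hence $\psi(v_i):=-\sigma(0,i)$, for $i\ge0$, is well defined on $\Lb$. It satisfies $\beta(a,b)=\psi(a)-\psi(b)$, and we adjust by $\psi$.

\smallskip
\noindent\textbf{Case II.} ($\Lb$ is disconnected): Fix a crown $C$ and an element $b_0\in\Lb\setminus C$. Adjusting by $\psi(a):=\beta(a,b_0)$, we may assume that $\beta(a,b_0)=0$ for all $a$. Every element of $C$ is a complement of $b_0$. So \eqref{eqn:triangle} gives $\beta(a,b)=0$ whenever $a$ and $b$ have a common complement in $C$. This covers all pairs with $b\notin C$, as well as the pairs $v_i,v_{i+1}$. Finally, \eqref{eqn:triangle} applies to any three elements of $C$, with common complement $b_0$. Therefore $\beta$ vanishes on $C\times C$.
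\end{proof}

\begin{lemma}\label{lem:bounds}
We can adjust $\gamma$ further so that $\beta(a,b)=0$ for all $a\in\Lb$ and $b\in L$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqn:transport}
\beta(a,y_i)=\beta(b,y_i)\quad\text{if $a$, $b$ and $v_i$ are pairwise complements}.
\end{equation}
By \eqref{eqn:cocycle} and \eqref{eqn:relations},
\[
\beta(a,y_i)-\beta(b,y_i)=\gamma(a,b\mid y_i,v_i)=\gamma(a,b\mid v_{i-1},v_{i+1}).
\]
Since $v_{i+3}\ne v_{i-3}$, each complement of $v_i$ is a complement of at least one of $v_{i\pm1}$. Name these two elements $c$ and $w$ so that $b\perp w$. Then \eqref{eqn:cocycle} and Lemma~\ref{lem:proper} give $\gamma(a,b\mid c,w)=\gamma(c,b\mid a,w)$. If $a\perp w$, this is $\beta(c,b)=0$. Otherwise $a\perp c$, and
\[
\gamma(c,b\mid w,a)=\gamma(c,w\mid b,a)+\gamma(w,b\mid c,a)=\beta(c,w)+\beta(w,b)=0.
\]
This proves \eqref{eqn:transport}.

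Now fix $y\in\{\zero,\one\}$. We check that $\beta(a,y)$ is independent of $a\in\Lb$. In each use of \eqref{eqn:transport} below, we choose the value of $i$ for which $y_i=y$.

Suppose $\Lb$ is a crown of size $N\ge10$. Taking $i\in\{j+6,j+7\}$ gives $\beta(v_j,y)=\beta(v_{j+3},y)$ for all $j$. This suffices unless $3$ divides $N$. In that case $N\ge12$, and taking $i\in\{j+7,j+8\}$ also gives $\beta(v_j,y)=\beta(v_{j+4},y)$.

Suppose $\Lb$ is disconnected, and fix a crown $C$. Taking $i\in\{j+3,j+4\}$ gives $\beta(v_j,y)=\beta(b,y)$ for all $v_j\in C$ and $b\in\Lb\setminus C$.

In both cases, an adjustment supported on $\{\zero,\one\}$ removes the two constants.
\end{proof}

From now on, $\gamma$ is adjusted as in Lemma~\ref{lem:bounds}.

\begin{lemma}\label{lem:koszul}
If $a$ is incomparable to $v_i$, then $\gamma(a,y_{i+1}\mid v_i,y_i)=0$.
\end{lemma}

\begin{proof}
Relabeling the crown by $j\mapsto2i-j$ if necessary, we may assume that $a\ne v_{i+2},v_{i+3}$. Then $a\perp v_{i+1}$. Also $v_{i-1}\perp v_{i+2}$. Using \eqref{eqn:relations} and \eqref{eqn:cocycle} alternately, we get
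\begin{align*}
\gamma(a,y_{i+1}\mid v_i,y_i)
&=\gamma(a,y_{i+1}\mid v_{i-1},v_{i+1})\\
&=\gamma(a,v_{i-1}\mid y_{i+1},v_{i+1})+\beta(v_{i-1},y_{i+1})\\
&=\gamma(a,v_{i-1}\mid v_i,v_{i+2})\\
&=\beta(a,v_i)+\gamma(v_i,v_{i-1}\mid a,v_{i+2}).
\end{align*}
This vanishes if $a\perp v_{i+2}$. The only other possibility is $a=v_{i+4}$. In that case $a\perp v_{i-1}$ and $a\perp v_i$, so \eqref{eqn:cocycle} gives
\[
\gamma(v_i,v_{i-1}\mid v_{i+2},a)=\beta(v_i,v_{i+2})+\beta(v_{i+2},v_{i-1})=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We have $v_0\perp v_3$ in any crown. Two applications of \eqref{eqn:cocycle} give
\begin{align*}
\beta(\zero,\one)=\gamma(y_0,y_1\mid v_3,v_0)
&=\gamma(y_0,v_3\mid v_0,y_1)+\gamma(v_3,y_1\mid v_0,y_0)\\
&=\gamma(y_0,v_0\mid v_3,y_1)+\beta(v_0,v_3)+\gamma(v_3,y_1\mid v_0,y_0).
\end{align*}
The outer terms vanish by Lemma~\ref{lem:koszul}, with $i=3$ and $i=0$ respectively. The middle term vanishes by Lemma~\ref{lem:bounds}. Thus $\beta$ is identically zero, and $\gamma$ descends to $\bigwedge^2V\otimes B_2$.

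The descended functional vanishes on boundaries, since $B_1=A_1$. By Lemma~\ref{lem:koszul} it vanishes on the cycles \eqref{eqn:cycles}. By Proposition~\ref{prop:span} it therefore vanishes on all cycles. Cycles for $A$ map to cycles for $B$, so $\gamma$ vanishes on cycles. As $\gamma$ was arbitrary, $H_2(A)_4=0$. Lemma~\ref{lem:z} handles the higher degrees.
\end{proof}

\section{Classification of linearly related critical lattices}\label{sec:classification}

We now prove the converse of Theorem~\ref{thm:linear}.

\begin{theorem}\label{thm:classification}
For a critical lattice $L$, the following are equivalent:
\begin{enumerate}
\item $I_L$ is linearly related;
\item $H_2(A)_4=0$;
\item $L$ is crowned and $L\not\cong P_4$.
\end{enumerate}
\end{theorem}

We need two ways to recognize a Koszul relation as a minimal syzygy. Write a syzygy as a tuple $(s_{ab})$, indexed by unordered incomparable pairs, with $\sum s_{ab}f_{ab}=0$.

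\begin{lemma}\label{lem:leaf}
Suppose $\Lb$ contains at least two pairs of complements. Suppose also that for one such pair $\{a,b\}$, the intervals $[\zero,a]$, $[a,\one]$, $[\zero,b]$ and $[b,\one]$ are chains. Then $H_2(A)_4\ne0$.
\end{lemma}

\begin{proof}
Let $y\in\{\zero,\one\}$. By hypothesis, neither $x_yx_a$ nor $x_yx_b$ is a term of a generator. So the monomial $x_yx_ax_b$ occurs in exactly one product of a variable and a generator, namely $x_yf_{ab}$. Hence in a linear syzygy, $s_{ab}$ involves neither $x_{\zero}$ nor $x_{\one}$. In any syzygy generated by linear ones, the coefficient of $z$ in $s_{ab}$ is therefore zero. If $\{c,d\}$ is a second pair of complements, the Koszul relation between $f_{ab}$ and $f_{cd}$ has $s_{ab}=x_cx_d-z$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $\varphi:S\to S'$ be a graded homomorphism to a standard graded polynomial ring. Let $J\subset S'$ be an ideal generated by quadrics, and let $g$ be a quadric that is a nonzerodivisor modulo $J$. Suppose that $\varphi(I_L)\subseteq J+\langle g\rangle$, and that there are quadrics $f,f'\in I_L$ with $\varphi(f)=g$ and $0\ne\varphi(f')\in J$. Then $H_2(A)_4\ne0$.
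\end{lemma}

\begin{proof}
Write $\varphi(f_{ab})\equiv\lambda_{ab}g\pmod J$ with $\lambda_{ab}\in\kk$. For a syzygy $s$, set $\Lambda(s):=\sum\lambda_{ab}\varphi(s_{ab})$. Then $\Lambda(s)g\in J$, so $\Lambda(s)\in J$. As $J$ contains no nonzero linear form, $\Lambda$ vanishes on the linear syzygies and on the submodule they generate. Its value on the Koszul relation between $f$ and $f'$ is $\pm\varphi(f')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Clearly (1) implies (2), and (3) implies (1) by Theorem~\ref{thm:linear}. Assume that (3) fails. We show that $H_2(A)_4\ne0$.

For each component $C$ of $\Lb$, the set $L_C:=C\cup\{\zero,\one\}$ is a sublattice whose proper intervals are distributive. By Proposition~\ref{prop:structure}, either $L_C$ is distributive, or $C$ is a fence with at least $5$ elements, or $C$ is a crown of size at least $8$. Since $L$ is not a chain, one of the following cases occurs.

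\smallskip
\noindent\textbf{Case I.} (Some component is a fence with at least $5$ elements): Apply Lemma~\ref{lem:leaf} to the two ends of the fence. The first and fourth elements form a second pair of complements.

\smallskip
\noindent\textbf{Case II.} (Two components are chains): Take $a$ in one chain and $b$ in the other. Since $L$ is not distributive, $\Lb$ has a third element. It is a complement of $a$ or of $b$, so Lemma~\ref{lem:leaf} applies.

\smallskip
\noindent\textbf{Case III.} (Some $L_C$ is distributive and is not a chain): Here $C\ne\Lb$. Let $\varphi$ set the variables outside $L_C$ to zero. It fixes the generators of $I_{L_C}$ and sends every other generator to $0$ or $-z$. The value $-z$ occurs, for a pair with exactly one element in $C$. By Theorem~\ref{thm:hibi}, Lemma~\ref{lem:special} applies with $J=I_{L_C}\ne0$ and $g=-z$.

\smallskip
\noindent\textbf{Case IV.} ($L\cong P_4$): Partition $L$ into the three intervals
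\[
\{v_0,v_1\},\qquad\{v_2,v_3,v_4,\one\},\qquad\{\zero,v_5,v_6,v_7\},
\]
and let $\varphi:S\to\kk[r,s,t]$ send their variables to $r$, $s$ and $t$ respectively. The indicator vector of any interval is a zero of $I_L$. So each $\varphi(f_{ab})$ vanishes at the three coordinate points and at $(1,1,1)$. Such a quadric is a linear combination of
\[
g:=\varphi(f_{v_1v_4})=s(r-t)\qquad\text{and}\qquad h:=\varphi(f_{v_0v_5})=t(r-s).
\]
These are coprime, and Lemma~\ref{lem:special} applies with $J=\langle h\rangle$.
\end{proof}

Let $Q$ be the lattice obtained from $P_4$ by adding one element comparable only to $\zero$ and $\one$. It is crowned, so $I_Q$ is linearly related.

\begin{cor}\label{cor:classes}
Suppose that $L$ is not distributive and $H_2(A)_4=0$. Then $L$ has a crowned interval not isomorphic to $P_4$. In particular:
\begin{enumerate}
\item $|L|\ge11$, with equality only for $L\cong Q$;
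\item $L$ is not upper semimodular, lower semimodular, join-semidistributive, meet-semidistributive, or planar.
\end{enumerate}
\end{cor}

\begin{proof}
A minimal nondistributive interval is critical, so the first assertion follows from Lemma~\ref{lem:interval} and Theorem~\ref{thm:classification}. The only crowned lattices with at most $11$ elements are $P_4$ and $Q$, which gives (1).

For (2), work inside the crowned interval. The join of the atoms $v_1,v_5$ covers neither of them, so upper semimodularity fails. Next,
\[
v_6\vee v_1=v_6\vee v_3\ne v_6\vee(v_1\wedge v_3),
\]
so join-semidistributivity fails. Crowned lattices are self-dual, so the dual properties fail as well. Finally, planar lattices are dismantlable, and dismantlable lattices contain no crown \cite{KR74}.
\end{proof}

\section{Second syzygies detect distributivity}\label{sec:second}

It remains to show that the resolution of a crowned lattice is not linear at the next step. Geometrically, we restrict to a $\mathbb P^3$ that meets the zero scheme of $I_L$ in a scheme of length $5$. Obstructions from secant spaces, which also underlie Case IV above, are developed in \cite{EGHP05}. In our situation a direct computation suffices.

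\begin{theorem}\label{thm:second}
If $L$ is not distributive, then $H_2(A)_4\ne0$ or $H_3(A)_5\ne0$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:classes} and Lemma~\ref{lem:interval}, it is enough to prove that $H_3(A)_5\ne0$ when $L$ is crowned. Fix a crown, let $(a_1,a_2,a_3,a_4):=(\zero,\one,v_1,v_0)$, and set
\[
\omega:=\sum_{j=1}^4(-1)^{j-1}e_{a_1}\wedge\dots\wedge\widehat{e_{a_j}}\wedge\dots\wedge e_{a_4}\otimes z.
\]
This is a cycle, because $zx_a$ is independent of $a$ by Lemma~\ref{lem:z}.

Let $A'$ be the quotient of $\kk[p,q,s,t]$ by the relations
\[
s^2=st=t^2=pq=pt=qs.
\]
Then $A'_2$ has basis $pq,\,p^2,\,ps,\,q^2,\,qt$. Send $x_{\zero}$ to $p$ and $x_{\one}$ to $q$. In each crown, send $x_{v_i}$ to $s$ for $i$ odd and to $t$ for $i$ even. Send the variables of the chain component, if there is one, to $s$. By \eqref{eqn:relations}, this defines a homomorphism $A\to A'$, and hence a map to the Koszul complex of $A'$ on $p,q,s,t$.

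Suppose $\omega$ were a boundary. Its image would be $\partial(e_p\wedge e_q\wedge e_s\wedge e_t\otimes\ell)$ for some linear form $\ell$. Comparing coefficients gives $p\ell=q\ell=pq$ in $A'$. The equation $p\ell=pq$ shows that $\ell$ involves neither $p$ nor $s$. The equation $q\ell=pq$ shows that it involves neither $q$ nor $t$. So $\ell=0$, which contradicts $pq\ne0$.
\end{proof}

\appendix
\section{Lattices whose proper intervals are distributive}

We prove the order-theoretic statement used in Section~\ref{sec:classification}. For length at least $4$, it is closely related to the local criterion for distributivity of Farley--Schmidt \cite{FS00}.

\begin{prop}\label{prop:structure}
Let $L$ be a lattice whose proper intervals are distributive, and suppose that $\Lb$ is nonempty and connected. Then either $L$ is distributive, or $\Lb$ is a fence with at least $5$ elements, or $\Lb$ is a crown of size at least $8$.
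\end{prop}

\begin{proof}
For $a\in\Lb$, the intervals $[\zero,a]$ and $[a,\one]$ are graded, so all maximal chains through $a$ have the same length. This length agrees for comparable elements. By connectedness, $L$ is graded, say of length $\ell$. If $\ell=2$, then $L$ is a chain.

\smallskip
\noindent\textbf{Case I.} ($\ell=3$): A distributive lattice of length $2$ has at most two atoms. So the comparability graph of $\Lb$ is a path or an even cycle. A $4$-cycle is impossible in a lattice. Paths with at most $4$ vertices and the $6$-cycle give distributive lattices. This leaves the stated fences and crowns.

\smallskip
\noindent\textbf{Case II.} ($\ell\ge4$): For atoms $a,b$, write $a\sim b$ if $a\vee b\ne\one$. In that case $[\zero,a\vee b]$ is distributive, so $a\vee b$ has rank at most $2$. If $a\sim b\sim c$, then distributivity of $[b,\one]$ shows that $a\vee b\vee c$ has rank at most $3$, so $a\sim c$. Thus $\sim$ is an equivalence relation. Atoms below a common element of $\Lb$ are equivalent, so by connectedness all atoms are equivalent.

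It follows that the join of two distinct atoms covers both. The same holds for two elements covering any $u\ne\zero$, because $[u,\one]$ is distributive. Hence $L$ is upper semimodular. By the dual argument it is lower semimodular, and so it is modular. A finite modular lattice that is not distributive has an interval of length $2$ with at least three atoms \cite[Chapter~6]{HHO18}. Such an interval would be proper and nondistributive, so $L$ is distributive.
\end{proof}

\end{document}
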